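\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Integral points in two orbits]{Integral points in two orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corvaja, Sookdeo, Tucker, and Zannier proved that if $f$ is a rational map of degree at least two over a number field, not conjugate to a powering map, and $u,w$ have infinite orbits, then $f^{\circ m}(u)$ is $S$-integral relative to $f^{\circ n}(w)$ for only finitely many pairs $(m,n)$, which can be effectively determined.

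We give a short proof that avoids integral points on surfaces. Good reduction and the $S$-unit equation in two variables confine the pairs to finitely many diagonals, on each of which they form an initial segment. An elementary averaging argument with heights shows that each segment ends.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The simplest case of Siegel's theorem \cite{Siegel} says that the projective line with three points removed has only finitely many integral points. In 1993, Silverman \cite[Theorem A]{Sil} drew a dynamical consequence. Over a number field, an infinite orbit of a rational map $f$ of degree at least two contains only finitely many points that are integral relative to a given point, unless that point is totally invariant under $f^{\circ 2}$. Motivated by multi-parameter forms of the dynamical Mordell--Lang problem, Corvaja, Sookdeo, Tucker, and Zannier let the given point move in an orbit as well. Our purpose is to give a short proof of their main result \cite[Theorem 1.1]{CSTZ}.

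\begin{theorem}\label{main}
Fix a finite set $S$ of places of a number field $K$. Suppose that $f\in K(x)$ has degree $d\geq 2$ and is not conjugate over $\Kbar$ to $x^{\pm d}$, and that neither of $u,w\in\bP_1(K)$ is preperiodic for $f$. Then
\[
I=\{(m,n)\in\bN^2 : \text{$f^{\circ m}(u)$ is $S$-integral relative to $f^{\circ n}(w)$}\}
\]
is a finite, effectively computable set.
\end{theorem}

The proof in \cite{CSTZ} first shows that the points of $\bP_1^2$ integral relative to a high inverse image of the diagonal lie on a computable curve. This is done by Runge's method, with auxiliary functions built by an induction on the number of places. Periodic curves of genus zero and one are then treated separately, with the help of Zannier's appendix to \cite{BGKTZ}. The same paper derives finiteness, without effectivity, from that appendix and a theorem of Vojta resting on the Subspace Theorem. We use none of these results, and we do not reprove the degeneracy statement. Apart from basic facts about heights and reduction, our only input is the effective solution of the $S$-unit equation in two variables, which \cite{CSTZ} also uses.

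Our starting point is that, at places of good reduction, integrality passes from $(m+1,n+1)$ to $(m,n)$. In \cite{CSTZ} this step is taken a bounded number of times. We repeat it until one index is zero, where Silverman's theorem applies. Thus $I$ consists of initial segments of finitely many diagonals, and once these segments are known to be finite, they can be computed by walking along them.

It remains to show that $f^{\circ n}(a)$ cannot be $S$-integral relative to $f^{\circ n}(b)$ for \emph{all} $n$. In a suitable coordinate, we prove that the differences $t_n=f^{\circ n}(b)-f^{\circ n}(a)$ are rarely very small at any one place. Integrality would then make their heights small on average. This is impossible, because $t_n$ and $t_{n+1}$ determine $f^{\circ n}(a)$ up to finitely many choices.

This part of the argument has several antecedents. Benedetto, Ghioca, Kurlberg, and Tucker, with Zannier's appendix \cite{BGKTZ}, treat the case where the orbit of $(a,b)$ meets a curve infinitely often. Our choice of coordinate, and the use of the slow growth of ramification along a cycle that is not totally ramified, follow \cite[Section 4]{CSTZ}. Lemma~\ref{point} is a weak, averaged form of \cite[Theorem E]{Sil}, for which Liouville's inequality replaces Roth's theorem. Proposition~\ref{pair} is close in spirit to a density zero theorem of Matsuzawa \cite{Mat} on local heights along orbits; that theorem excludes subschemes containing a periodic curve, such as the diagonal.
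\medskip

The paper is arranged as follows. Section~\ref{nota} fixes notation and recalls the standard facts that we need. Section~\ref{diag} treats a single diagonal. In Section~\ref{fini} we recall why Silverman's theorem is effective and deduce Theorem~\ref{main}. We close with comments on powering maps and on the limits of the method.

\section{Notation}\label{nota}

We let $\bN=\{0,1,2,\dots\}$ and identify $\bP_1(K)$ with $K\cup\{\infty\}$. We may and do assume that $S$ contains the archimedean places. A point $x\in\bP_1(K)$ is \emph{$S$-integral relative to} $y\in\bP_1(K)$ if $x$ and $y$ have different reductions at every $v\notin S$. This relation is symmetric, and we also express it by calling the pair $(x,y)$ $S$-integral.

At a place where $f$ has good reduction, the reduction of $f(x)$ depends only on that of $x$ \cite[Theorem 2.18]{ADS}. So if $S$ contains the finitely many places of bad reduction, then
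\begin{equation}\label{back}
\text{$(f(x),f(y))$ is $S$-integral}\ \Longrightarrow\ \text{$(x,y)$ is $S$-integral}.
\end{equation}

\begin{remark}\label{enlarge}
An $S$-integral pair stays integral if we enlarge $S$, or pass to a finite extension of $K$ and the places above $S$, or change the coordinate by an element of $\PGL_2(K)$ after adding its places of bad reduction to $S$. Also, one can decide whether a given pair is $S$-integral. We may therefore make these changes in proving any of our theorems, and in particular we may assume \eqref{back}.
\end{remark}

For each place $v$ of $K$, let $|\cdot|_v$ be the corresponding absolute value that restricts to the usual or a $p$-adic absolute value on $\bQ$. Fix an extension of it to $\Kbar$, and put
\[
\lambda_v(z)=\max(0,-\log|z|_v)\qquad(z\in\Kbar^*).
\]
The absolute logarithmic height of $z\in K^*$ is
\begin{equation}\label{height}
h(z)=h(1/z)=\sum_v\frac{[K_v:\bQ_v]}{[K:\bQ]}\,\lambda_v(z).
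\end{equation}
The same formula over a finite extension $L$ of $K$ gives Liouville's inequality: for distinct $x,y\in L$,
\begin{equation}\label{liouville}
\lambda_v(x-y)\leq[L:\bQ]\,h(x-y)\leq[L:\bQ]\,(h(x)+h(y)+\log2).
\end{equation}
If $x,y\in K$ and $|x-y|_v<1$ at a finite place $v$, then $x$ and $y$ have the same reduction at $v$ (possibly $\infty$). Hence, by \eqref{height},
\begin{equation}\label{integral}
h(x-y)\leq\sum_{v\in S}\lambda_v(x-y)\qquad\text{if $(x,y)\in K^2$ is $S$-integral.}
\end{equation}

The canonical height $\hh$ of $f$ is positive exactly at the points that are not preperiodic, and there is a computable constant $C_f$ such that
\begin{equation}\label{canonical}
|h(f^{\circ n}(x))-d^n\hh(x)|\leq C_f\qquad(x\in\bP_1(\Kbar),\ n\in\bN);
\end{equation}
see \cite[Theorems 3.11, 3.20, and 3.22]{ADS}.

A point is \emph{totally ramified} if $f$ has ramification index $d$ there. By the Riemann--Hurwitz formula there are at most two such points. We call a periodic cycle totally ramified if all of its points are.

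Finally, for a bounded sequence of real numbers $s_n\geq0$ we write
\[
\mu(s_n)=\limsup_{N\to\infty}\frac1N\sum_{n<N}s_n .
\]
This upper mean is monotone and subadditive, and it equals $\lim s_n$ when that limit exists. It is unaffected by shifting the index or by changing finitely many terms, so we allow finitely many terms to be undefined.

\section{Diagonal finiteness}\label{diag}

This section is devoted to the following statement.

\begin{theorem}\label{collide}
Let $K$, $S$, and $f$ be as in Theorem~\ref{main}, and suppose that neither of $a,b\in\bP_1(K)$ is preperiodic. Then $(f^{\circ n}(a),f^{\circ n}(b))$ fails to be $S$-integral for some $n\in\bN$.
\end{theorem}

We first choose a coordinate. The union $E$ of the totally ramified cycles has at most two points, which $f$ permutes. If it had two, moving them to $0$ and $\infty$ would turn $f$ into $\gamma x^{\pm d}$, which is conjugate to $x^{\pm d}$ by a scaling. So $E$ is a single fixed point or is empty. We move that point, or any fixed point if $E$ is empty, to $\infty$. By Remark~\ref{enlarge}, we may thus assume throughout this section that
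\begin{equation}\label{normal}
\text{$f(\infty)=\infty$, and no cycle contained in $\Kbar$ is totally ramified.}
\end{equation}
Since $a$ and $b$ are not preperiodic, their orbits avoid $\infty$. Put
\[
a_n=f^{\circ n}(a),\qquad b_n=f^{\circ n}(b),\qquad t_n=b_n-a_n .
\]

We shall use twice the following variant of the classical pigeonhole argument behind Poincar\'e recurrence and van der Corput's lemma.

\begin{lemma}\label{mean}
Let $0\leq s_n\leq C$ for all $n$, and for $k\geq1$ put $\epsilon_k=\mu(\min(s_n,s_{n+k}))$. If $\epsilon_k\to0$ as $k\to\infty$, then $\mu(s_n)=0$.
\end{lemma}

\begin{proof}
Choose a largest term among $s_{n+k},s_{n+2k},\dots,s_{n+Mk}$. Each of the others equals its minimum with that term, so
\[
\sum_{i=1}^M s_{n+ik}\leq C+\sum_{1\leq i<j\leq M}\min(s_{n+ik},s_{n+jk}).
\]
Average over $n<N$. A fixed shift changes such an average by $O(1/N)$, so
$M\mu(s_n)\leq C+\sum_{i<j}\epsilon_{(j-i)k}$. Let $k\to\infty$, and then let $M\to\infty$.
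\end{proof}

In the next two proofs we fix a place $v$ and omit it from the notation. The constants implied by $O$, $\ll$, and $\gg$ may depend on the shift $k$, but not on $n$ or on the variables $x,t$. The constant $C$ does not depend on $k$. We begin by comparing one orbit with a point.

\begin{lemma}\label{point}
For every $c\in\Kbar$ and every place $v$, we have $\mu(\lambda_v(a_n-c)/d^n)=0$.
\end{lemma}

\begin{proof}
The number $s_n=\lambda(a_n-c)/d^n$ is defined for all but at most one $n$, and is bounded by some $C$, by \eqref{liouville} and \eqref{canonical}. Fix $k\geq1$. Let $m_k$ be the ramification index of $f^{\circ k}$ at $c$ if $f^{\circ k}(c)=c$, and let $m_k=0$ otherwise. In both cases
\[
|f^{\circ k}(x)-c|\gg|x-c|^{m_k}
\]
for all $x\neq c$ close enough to $c$. So for each large $n$, either
\[
\lambda(a_n-c)=O(1)\qquad\text{or}\qquad\lambda(a_{n+k}-c)\leq m_k\lambda(a_n-c)+O(1).
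\]
It follows that $\min(s_n,s_{n+k})\leq Cm_k/d^k+O(d^{-n})$. By Lemma~\ref{mean}, it is enough to show that $m_k/d^k\to0$.

If $c$ is not periodic, every $m_k$ is zero. If $c$ has exact period $q$, then $m_k=0$ unless $q$ divides $k$, in which case $m_k/d^k=(m_q/d^q)^{k/q}$. Now $m_q$ is the product of the ramification indices of $f$ along the cycle of $c$, so $m_q<d^q$ by \eqref{normal}.
\end{proof}

The same reasoning compares two orbits, because an iterate of $f$ can greatly contract a small distance only near one of its finitely many critical points.

\begin{proposition}\label{pair}
If $t_n\neq0$ for all $n$, then $\mu(\lambda_v(t_n)/d^n)=0$ for every place $v$.
\end{proposition}

\begin{proof}
Again $s_n=\lambda(t_n)/d^n$ is bounded by some $C$, by \eqref{liouville} and \eqref{canonical}. Fix $k\geq1$ and write $f^{\circ k}=P/Q$ with coprime polynomials $P,Q$. Since $\infty$ is fixed, $\deg P>\deg Q$. Hence $W=P'Q-PQ'$ has degree exactly $r=\deg P+\deg Q-1$, and $r\geq2\deg Q$. Expanding $P(x+t)Q(x)-P(x)Q(x+t)$ in powers of $t$ gives
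\begin{equation}\label{taylor}
f^{\circ k}(x+t)-f^{\circ k}(x)=t\,\frac{W(x)+tR(x,t)}{Q(x)Q(x+t)},
\end{equation}
where $R$ is a polynomial of total degree less than $r$.

Let $c_1,\dots,c_r\in\Kbar$ be the roots of $W$, with multiplicity. For $x$ different from these, put $\Lambda(x)=\sum_i\lambda(x-c_i)$ and $X=\max(1,|x|)$. Then
\[
|x-c_i|=\max(1,|x-c_i|)\,e^{-\lambda(x-c_i)}\gg Xe^{-\lambda(x-c_i)} .
\]
For $|t|\leq1$ we therefore have
\[
|W(x)|\gg X^re^{-\Lambda(x)},\qquad|R(x,t)|\ll X^r,\qquad|Q(x)Q(x+t)|\ll X^r .
\]
So there is a constant $\delta\in(0,1)$ such that $|t|\leq\delta e^{-\Lambda(x)}$ implies $|tR(x,t)|\leq\frac12|W(x)|$. For such $t$, if $x$ and $x+t$ are not poles of $f^{\circ k}$, then \eqref{taylor} gives
\[
|f^{\circ k}(x+t)-f^{\circ k}(x)|\gg|t|\,e^{-\Lambda(x)} .
\]

Take $x=a_n$ and $t=t_n$, so that the left side is $|t_{n+k}|$. For each large $n$ we find that either
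\[
\lambda(t_n)\leq\Lambda(a_n)+O(1)\qquad\text{or}\qquad\lambda(t_{n+k})\leq\lambda(t_n)+\Lambda(a_n)+O(1).
\]
In both cases
\[
\min(s_n,s_{n+k})\leq\frac{C}{d^k}+\frac{\Lambda(a_n)+O(1)}{d^n}.
\]
The last term has upper mean zero, by Lemma~\ref{point} applied to each $c_i$. Thus $\mu(\min(s_n,s_{n+k}))\leq C/d^k$, and Lemma~\ref{mean} applies.
\end{proof}

Next we recover the height of a point from two consecutive differences.

\begin{lemma}\label{recover}
If $t_n\neq0$, then $h(a_n)\leq d\,h(t_n)+h(t_{n+1})+O(1)$, where the implied constant depends only on $f$.
\end{lemma}

\begin{proof}
Write $f=P/Q$ in lowest terms. Since $f(a_n+t_n)-f(a_n)=t_{n+1}$, the number $a_n$ is a root of
\[
F(Z)=P(Z+t_n)Q(Z)-P(Z)Q(Z+t_n)-t_{n+1}Q(Z)Q(Z+t_n).
\]
This polynomial is not zero. Otherwise $f(Z+t_n)=f(Z)+t_{n+1}$, so the rational function $f'$ would have the nonzero period $t_n$ and would be constant, contrary to $d\geq2$.

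The coefficients of $F$ are fixed polynomials in $t_n$ and $t_{n+1}$, of degree at most $d$ in the first and at most $1$ in the second. Their projective height $h(F)$ is therefore at most $d\,h(t_n)+h(t_{n+1})+O(1)$. Finally, if $F=\sum_{i\leq\ell}F_iZ^i$ with $F_\ell\neq0$, Cauchy's bound gives $\max(1,|a_n|_v)\leq\max_i|F_i/F_\ell|_v$, with an extra factor $2$ when $v$ is archimedean. Hence $h(a_n)\leq h(F)+\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{collide}]
Suppose that every pair $(a_n,b_n)$ is $S$-integral. Then no $t_n$ vanishes, and Lemma~\ref{recover} and \eqref{integral} give
\[
\frac{h(a_n)}{d^n}\leq d\sum_{v\in S}\left(\frac{\lambda_v(t_n)}{d^n}+\frac{\lambda_v(t_{n+1})}{d^{n+1}}\right)+O(d^{-n}).
\]
The right side has upper mean zero by Proposition~\ref{pair}. The left side tends to $\hh(a)>0$ by \eqref{canonical}. This is a contradiction.
\end{proof}

\section{Effective finiteness}\label{fini}

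We need the following consequence of the theory of linear forms in logarithms \cite{Gyory, BuGy}: \emph{given $K$ and $S$, one can compute a number $B$ such that $h(z)\leq B$ whenever $z$ and $1-z$ are both $S$-units of $K$.} It makes Silverman's theorem effective. The argument is known (see \cite{Sil} and \cite[Theorem 5.1]{CSTZ}), and we include the case that we use.

\begin{theorem}\label{one}
Let $f\in K(x)$ have degree $d\geq2$, and suppose that neither of $a,b\in\bP_1(K)$ is preperiodic. Then the $n\in\bN$ for which $(f^{\circ n}(a),b)$ is $S$-integral form a finite, effectively computable set.
\end{theorem}

\begin{proof}
The sets $f^{-j}(b)\subseteq\bP_1(\Kbar)$ are pairwise disjoint, because $b$ is not periodic. Each is strictly larger than the preceding one, unless all of its points are totally ramified, and this can happen for at most two values of $j$. So $f^{-4}(b)$ has at least three points. By Remark~\ref{enlarge} we may assume that it contains $0$, $1$, and $\infty$, and that \eqref{back} holds.

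Suppose that $n\geq4$ and that $(f^{\circ n}(a),b)$ is $S$-integral. By \eqref{back}, the point $z=f^{\circ(n-4)}(a)$ is $S$-integral relative to $0$, $1$, and $\infty$. That is, $z$ and $1-z$ are $S$-units. Hence $d^{n-4}\hh(a)\leq B+C_f$ by \eqref{canonical}. This bounds $n$ effectively, since \eqref{canonical} lets us compute the positive number $\hh(a)$ to any accuracy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{enlarge} we may assume \eqref{back}. Then
\begin{equation}\label{slide}
(m,n)\in I\ \Longrightarrow\ (m-j,n-j)\in I\quad\text{for }0\leq j\leq\min(m,n).
\end{equation}
Let $I_0$ be the set of pairs in $I$ with $\min(m,n)=0$. It is finite and effectively computable, by Theorem~\ref{one} applied to $(u,w)$ and to $(w,u)$. By \eqref{slide}, every element of $I$ has the form $(m_0+j,n_0+j)$ with $(m_0,n_0)\in I_0$ and $j\in\bN$.

For each $(m_0,n_0)\in I_0$, test the pairs $(m_0+j,n_0+j)$ for $j=0,1,2,\dots$, and stop at the first one that is not in $I$. The search stops, by Theorem~\ref{collide} with $a=f^{\circ m_0}(u)$ and $b=f^{\circ n_0}(w)$. By \eqref{slide}, no later pair on that diagonal is in $I$. These finitely many finite searches therefore list all of $I$.
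\end{proof}

\begin{remark}
Only finitely many triples $(f,u,w)$ over $K$ have a given degree $d$ and heights below a given bound $H$. For each of them the hypotheses of Theorem~\ref{main} can be decided, by computing the totally ramified points and by using \eqref{canonical}. Running the procedure on all admissible triples gives a bound for $\max(m,n)$ on $I$ that is computable from $K$, $S$, $d$, and $H$ alone.
\end{remark}

\section{Powering maps and further questions}

Powering maps were excluded only to obtain the inequality $m_q<d^q$ in Lemma~\ref{point}. They have two totally ramified periodic points, and only one can be placed at infinity. The example $f(x)=x^3$, $a=2$, $b=-2$ of \cite[Section 6]{CSTZ} shows what goes wrong: here $\lambda_2(t_n)=(3^n+1)\log2$, so the conclusion of Proposition~\ref{pair} fails. Theorem~\ref{one} and \eqref{slide} do hold for powering maps. So if $S$ contains the places of bad reduction and $u,w$ are not preperiodic, then $I$ is still the union of a finite set and finitely many half-lines parallel to the diagonal.

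The last section of \cite{CSTZ} raises the problem of treating two different maps $f$ and $g$. Our argument does not apply there, because \eqref{back} has no counterpart for the pair $(f(x),g(y))$. For a single map, it would be interesting to know how the greatest length of a diagonal segment in $I$ grows with the number of places in $S$.

\end{document}
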